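\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}[1]{\par\medskip\noindent{\bf Proof #1.}\ }{\hfill$\square$\par\medskip}
\newcommand{\xv}{\bm{x}}
\newcommand{\yv}{\bm{y}}
\newcommand{\zv}{\bm{z}}
\newcommand{\alphav}{\bm{\alpha}}
\newcommand{\betav}{\bm{\beta}}
\newcommand{\thetav}{\bm{\theta}}
\newcommand{\tauv}{\bm{\tau}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathcal{R}}

\title{Exact variance estimation and finite-sample tests for mixed effects models for repeated measures under monotone missingness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We develop finite-sample inference for the mixed effects model for repeated measures (MMRM) with monotone dropout. We obtain the exact variance of the restricted maximum likelihood (REML) estimator of the treatment effects. We give a closed-form variance estimator that is exactly unbiased under every missing at random (MAR) mechanism that leaves enough completers, and show that no other function of the sufficient statistics has this property. When dropout does not depend on the outcomes, we give a confidence interval around the REML estimator with guaranteed coverage, and an exact t test with an exact power formula. Under MAR with independent subjects, we construct an asymptotically efficient test whose type I error rate is at most the nominal level for every sample size, covariance matrix and dropout mechanism. No such test exists if the dropout of one subject may depend on the outcomes of others.
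\end{abstract}

\section{Introduction}
The primary analysis of a longitudinal trial with a continuous endpoint is often based on the mixed effects model for repeated measures (MMRM). The outcomes $\yv_i=(y_{i1},\ldots,y_{ip})'$ of subjects $i=1,\ldots,n$ are independent, with
\begin{equation}\label{model}
\yv_i\sim N_p[(\alphav_1'\xv_i,\ldots,\alphav_p'\xv_i)',\Sigma],
\end{equation}
where the $q\times1$ vector $\xv_i$ holds the intercept, baseline covariates and treatment status, and $\Sigma$ is an unstructured positive definite matrix. For a fixed $c\neq0$ we write $\tau_j=c'\alphav_j$, typically the treatment effect at visit $j$. The usual analysis estimates $\tau_p$ by restricted maximum likelihood (REML) and refers a Wald statistic with the Kenward-Roger (KR) variance \cite{kr97,kr09} to a t distribution. Both the variance and the reference distribution are approximations.

Under monotone dropout the likelihood factors into $p$ regressions \cite{anderson}. Tang \cite{tang17} used this to obtain the REML and KR estimators in closed form, together with approximate variance and power formulae, which were refined in \cite{tang18}. These formulae treat the data as missing completely at random (MCAR). If the data are only missing at random (MAR), the estimated means and covariances are asymptotically dependent \cite{km98,maruo}. Recently Tang \cite{tang26} reported a type I error rate of $7.4\%$ for the nominal $5\%$ KR test in a simulation with $500$ subjects, and proposed variance estimators that are consistent under MAR and approximately corrected for bias. The exact results known to us concern a fixed pattern with two or three steps \cite{morrison,kanda,chang}. Tests for two steps, mostly with approximate t distributions, are studied in \cite{little,tamhane}.

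In Section 2, we replace the approximate variance formulae by exact ones, for any number of visits and under MAR. We give an exactly unbiased variance estimator and prove that it is unique (Theorem \ref{thmvar}).

An unbiased variance estimate does not by itself control the type I error rate. In Section 3, we first treat MCAR, where we obtain an interval with guaranteed coverage (Theorem \ref{thmci}) and an exact t test with its power (Theorem \ref{thmexact}). We then ask whether a test can keep its level in every finite sample under MAR without losing asymptotic power. The answer is yes if the subjects are independent (Theorem \ref{thmmar}), and no otherwise (Theorem \ref{thmno}). All proofs are in the appendix.

\section{Variance of the REML estimator under monotone missingness}
\subsection{The REML estimator as a weighted sum}
Let $R_j$ be the set of the $n_j$ subjects observed at visit $j$, with $\{1,\ldots,n\}=R_1\supseteq\cdots\supseteq R_p$. We call $(R_1,\ldots,R_p)$ the pattern, and we condition on the covariates except in asymptotic statements.

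A \emph{MAR mechanism} is a parameter-free rule, possibly randomized, that selects $R_j$ from the covariates, the earlier sets, and the outcomes observed before visit $j$. It is \emph{subject-wise} if the decision for a subject uses no outcome or dropout information on other subjects, and the randomizations are independent across subjects. If the rule ignores the outcomes (MCAR), we condition on the pattern and call it \emph{fixed}.

Write $\Sigma=L\,\mathrm{diag}(\sigma_1^2,\ldots,\sigma_p^2)L'$ with $L=(l_{jt})$ unit lower triangular. Let $\zv_{ij}=(\xv_i',y_{i1},\ldots,y_{i,j-1})'$. Let $X_j$, $Z_j$ and $Y_j$ have rows $\xv_i'$, $\zv_{ij}'$ and $y_{ij}$ for $i\in R_j$. Then
\begin{equation}\label{seq}
Y_j=Z_j\thetav_j+\varepsilon_j,\qquad \thetav_j=(\underline\alphav_j',\betav_j')',\qquad \underline\alphav_j=\alphav_j-\sum_{t<j}\beta_{jt}\alphav_t,
\end{equation}
where $-\beta_{jt}$ is the $(j,t)$ entry of $L^{-1}$. Let $\F_j$ be generated by the covariates, $R_1,\ldots,R_j$, and the outcomes observed before visit $j$. Under every MAR mechanism,
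\begin{equation}\label{mar}
\varepsilon_j\mid\F_j\sim N(0,\sigma_j^2I_{n_j}).
\end{equation}
A weight vector indexed by $R_j$ is extended by zero to the other subjects.

Let $\hat\thetav_j$ be the least squares estimator in \eqref{seq}, and let $\hat\sigma_j^2$ be the residual sum of squares divided by $\nu_j=n_j-q-j+1$. By Lemma 1 of \cite{tang17}, $\hat\thetav_j$ is also the REML estimator of $\thetav_j$. Put $b_j=(c',\tau_1,\ldots,\tau_{j-1})'$, so that $\tau_j=b_j'\thetav_j$. The REML estimator of $\tau_j$ is then given recursively by
\begin{equation}\label{weights}
\hat\tau_j=\hat b_j'\hat\thetav_j=w_j'Y_j,\qquad \hat b_j=(c',\hat\tau_1,\ldots,\hat\tau_{j-1})',\qquad w_j=Z_j(Z_j'Z_j)^{-1}\hat b_j.
\end{equation}
Thus $w_j$ is the shortest vector supported on $R_j$ with $Z_j'w_j=\hat b_j$, as is familiar for regression weights \cite{cz}. We set
\[
v_j=\|w_j\|^2,\qquad u_j=c'(X_j'X_j)^{-1}c,\qquad a_j=l_{pj}^2\sigma_j^2.
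\]
Comparing constraints gives $v_1=u_1$, $v_j\ge\max(u_j,v_{j-1})$ and $u_j\ge u_{j-1}$.

The next identity underlies all our results. It is stated for matrices of weights, which are needed in Section 3.

\begin{lemma}\label{lemid}
Let $C$ be a $q\times d$ matrix. Let $W_j$ be $n_j\times d$ matrices and $M_j=W_j'Y_j$. Suppose that for each $j$, $Z_j'W_j=A_j$, where $A_j=(C',M_1,\ldots,M_{j-1})'$. Then
\[
M_j-C'\alphav_j=\sum_{t\le j}l_{jt}W_t'\varepsilon_t.
\]
In particular, $\hat\tau_j-\tau_j=\sum_{t\le j}l_{jt}w_t'\varepsilon_t$.
\end{lemma}

\subsection{Exact variance and its unbiased estimator under MAR}
A pattern is \emph{admissible} if $X_p$ has rank $q$ and $n_p\ge q+3p-2$. A MAR mechanism is admissible if it produces only admissible patterns. Some condition of this kind is needed for the moments to exist. If the complete pattern is admissible, any mechanism can be made admissible by suspending dropout when the condition would be violated. This changes the data only on that event.

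Let $H_j$ be the lower right $(j-1)\times(j-1)$ block of $(Z_j'Z_j)^{-1}$. Define $\hat\Gamma_1=\hat\sigma_1^2v_1$ and
\begin{equation}\label{gamma}
\hat\Gamma_j=\begin{bmatrix}\hat\Gamma_{j-1}&\hat\Gamma_{j-1}\hat\betav_j\\[2pt]
\hat\betav_j'\hat\Gamma_{j-1}&\ \hat\betav_j'\hat\Gamma_{j-1}\hat\betav_j+\hat\sigma_j^2\{v_j-\mathrm{tr}(\hat\Gamma_{j-1}H_j)\}\end{bmatrix},\qquad j=2,\ldots,p.
\end{equation}
A statistic is \emph{likelihood-based} if it depends on the data only through the pattern and the matrices $(Z_j,Y_j)'(Z_j,Y_j)$, $j\le p$. The REML, KR and delta estimators are of this type, and so is $\hat\Gamma_p$.

\begin{theorem}\label{thmvar}
Let $\hat\tauv=(\hat\tau_1,\ldots,\hat\tau_p)'$ and $\tauv=(\tau_1,\ldots,\tau_p)'$.\\
(a) Under every admissible MAR mechanism, $\E(\hat\tauv)=\tauv$ and
\[
\var(\hat\tauv)=L\,\mathrm{diag}(\sigma_1^2\E v_1,\ldots,\sigma_p^2\E v_p)L'.
\]
(b) Under every admissible MAR mechanism, $\E(\hat\Gamma_p)=\var(\hat\tauv)$.\\
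(c) A likelihood-based statistic whose mean is zero for all parameter values and all admissible MAR mechanisms vanishes almost surely. Hence $\hat\tauv$ and $\hat\Gamma_p$ are, entry by entry, the only likelihood-based estimators that are unbiased as in (a) and (b).
\end{theorem}

\noindent Remarks:\\
1) Without the trace term, \eqref{gamma} gives the delta variance of \cite{tang17}. The correction is the one used to estimate the variance of a product \cite{goodman}, which also appears in claims reserving \cite{sieg}. Part (c) is in the spirit of the uniqueness result of \cite{liuhall} for group sequential trials.\\
2) Parts (a) and (b) use normality only to ensure integrability. Otherwise they need just the conditional mean and variance in \eqref{mar}.\\
3) For $p=2$, the variance estimate of $\hat\tau_2$ is $\hat\beta_{21}^2\hat\sigma_1^2u_1+\hat\sigma_2^2(v_2-\hat\sigma_1^2u_1H_2)$. With two or more dropouts, $\hat\sigma_1^2$ can be made arbitrarily large while $v_2$ and $H_2$ stay fixed and $\hat\beta_{21}=0$. The estimate is therefore negative with positive probability. By (c), no nonnegative likelihood-based estimator can then be unbiased as in (b).

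\subsection{Variance under a fixed pattern}
Let $P_j$ be the projection onto the column space of $Z_j$. Let $\R$ be generated by the residual vectors $e_j=(I-P_j)Y_j$, $j\le p$.

\begin{lemma}\label{lemfix}
Suppose the pattern is fixed, $X_p$ has rank $q$, and $n_p\ge q+p$.\\
(a) The $P_j$'s and $w_j$'s are $\R$-measurable, and the distribution of $(v_1,\ldots,v_p)$ is free of the parameters. Given $\R$, the vectors $P_j\varepsilon_j$ are independent $N(0,\sigma_j^2P_j)$, and $\hat\tau_p\sim N(\tau_p,\sum_ja_jv_j)$.\\
(b) If $n_p>q+p$, then
\begin{equation}\label{rec}
\E v_j=u_j+\frac{\sum_{t<j}(u_j-\E v_t)}{n_j-q-j}.
\end{equation}
\end{lemma}

Thus $\var(\hat\tau_p)=\sum_ja_j\E v_j$ is available in closed form for any number of visits. If $\Sigma$ were known, the variance would be $V_0=\sum_ja_ju_j$. The formula of \cite{tang18} amounts to replacing $\E v_t$ by $u_t$ on the right of \eqref{rec}. It is exact for $p=2$ and an upper bound otherwise. The power formula of \cite{tang17} also replaces the denominator by $n_j-q$. Table \ref{tab} compares them.

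\begin{table}[h]
\centering
\caption{Coefficient of $a_j$ in $\var(\hat\tau_4)$ for two equal arms without baseline covariates ($q=2$, $u_j=4/n_j$).}\label{tab}
\medskip
\begin{tabular}{cccccc}\hline
$j$&$n_j$&Known $\Sigma$&Formula of \cite{tang17}&Formula of \cite{tang18}&Exact\\\hline
1&20&0.2000&0.2000&0.2000&0.2000\\
2&16&0.2500&0.2536&0.2542&0.2542\\
3&12&0.3333&0.3550&0.3643&0.3637\\
4&10&0.4000&0.4521&0.5042&0.4955\\\hline
\end{tabular}
\end{table}

\section{Tests and power formulae for MMRM}
We test $H_0:\tau_p=0$ at a two-sided level $\alpha\in(0,1)$. Let $t_{\nu,\gamma}$ and $z_\gamma$ denote t and normal quantiles. Let $\psi_\nu(\lambda)$ be the power of the two-sided level $\alpha$ t test with $\nu$ degrees of freedom (d.f.) at noncentrality $\lambda$, and let $\psi_\infty$ be the power of the z test.

\subsection{A confidence interval around the REML estimator under MCAR}
Let $J$ be the first visit with $R_J=R_p$. Let $\mathrm{RSS}_j$ be the residual sum of squares from regressing $y_{ip}$ on $\zv_{ij}$ among the completers. With $u_0=0$, put
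\[
\nu=n_p-q-J+1,\qquad \hat V_0=\frac1\nu\sum_{j\le J}(u_j-u_{j-1})\mathrm{RSS}_j,\qquad h=\max_j\frac{v_j}{u_j}-1.
\]

\begin{theorem}\label{thmci}
Suppose the pattern is fixed, $X_p$ has rank $q$, and $n_p\ge q+p$. Let $t=t_{\nu,1-\alpha/2}$. For all parameter values, the interval
\begin{equation}\label{ci}
\hat\tau_p\pm t\,\hat V_0^{1/2}\,\frac{\sqrt{1+h}}{1-t\sqrt{h/\nu}}
\end{equation}
covers $\tau_p$ with probability at least $1-\alpha$. It is read as the whole line if $t\sqrt{h/\nu}\ge1$.
\end{theorem}

\noindent Remarks:\\
1) Without dropout, $J=1$ and $h=0$, and \eqref{ci} is the exact interval from the analysis of covariance.\\
2) By \eqref{rec}, $\E h\le\sum_j(j-1)/(n_j-q-j)$ when $n_p>q+p$. For fixed $p$ and $q$, the last factor in \eqref{ci} is therefore $1+O_P(1/n_p)$, whatever the covariates. At $\alpha=0.05$, $\nu=123$ and $h=0.005$, it equals $1.015$.\\
3) The proof uses the convexity argument known from the Behrens-Fisher problem \cite{banerjee,mickey}. The additional difficulty here is that $\hat\tau_p$ and $\hat V_0$ are dependent.

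\subsection{An exact t statistic and its power}
Scheff\'e's solution of the Behrens-Fisher problem \cite{scheffe} builds independent contrasts with a common variance. Stein \cite{stein} chooses weights so that the variance takes a prescribed value. We combine the two ideas, one visit at a time.

Fix $C$ and targets $\rho_1,\ldots,\rho_p>0$. At step $j$, form $A_j$ as in Lemma \ref{lemid} and put $G_j=A_j'(Z_j'Z_j)^{-1}A_j$. The step \emph{succeeds} if $Z_j$ has full column rank, $\nu_j\ge d$, and $\rho_jI_d-G_j$ is positive semidefinite. We then set
\begin{equation}\label{frame}
W_j=Z_j(Z_j'Z_j)^{-1}A_j+O_j(\rho_jI_d-G_j)^{1/2},\qquad M_j=W_j'Y_j.
\end{equation}
Here $O_j$ has $d$ orthonormal columns orthogonal to those of $Z_j$, chosen from $Z_j$ by a fixed measurable rule. If a step fails, the construction stops.

\begin{lemma}\label{lemframe}
Let the $\rho_j$'s be constants and $V_\rho=\sum_ja_j\rho_j$. Under every MAR mechanism there is a vector $M^*\sim N_d(C'\alphav_p,V_\rho I_d)$, defined on an extended probability space, such that $M_p=M^*$ whenever all steps succeed.
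\end{lemma}

Take $d=\nu+1$ and $C=(c,0,\ldots,0)$. Let $\tilde\tau$ be the first entry of $M_p$, and let $s^2$ be the mean square of the other $\nu$ entries. The \emph{basic test} rejects if all steps succeed and $|\tilde\tau|>t_{\nu,1-\alpha/2}\,s$. By Lemma \ref{lemframe}, its level is at most $\alpha$ under every MAR mechanism. Its power is at least $\psi_\nu(\tau_p/\sqrt{V_\rho})$ minus the probability of failure.

Under MCAR, failure can be avoided altogether. Choose $1\le\nu\le n_p-q-2p$ and let $k=\nu+p-1$. Rotate the rows of the completers by an orthogonal matrix, depending only on $X_p$, so that $k$ of the new rows have zero covariate vectors. Set these rows aside, and compute $\hat\tau_p^\circ$ and the $v_j^\circ$'s from the remaining data by \eqref{weights}. Then apply \eqref{frame} to the $k$ rows, with no covariates, $d=\nu$ and $\rho_j=v_j^\circ$. Let $T^\circ=\sqrt\nu\,\hat\tau_p^\circ/\|M_p\|$.

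\begin{theorem}\label{thmexact}
Suppose the pattern is fixed and $X_p$ has rank $q$. Under $H_0$, $T^\circ$ has exactly the t distribution with $\nu$ d.f. The power of the two-sided test is
\[
P=\E\,\psi_\nu\Big(\tau_p\big/\sqrt{\textstyle\sum_ja_jv_j^\circ}\Big),
\]
where the distribution of the $v_j^\circ$'s is free of the parameters. With $\lambda=|\tau_p|/\sqrt{V_0}$,
\begin{equation}\label{power}
\psi_\nu(\lambda)-\frac{\lambda\,(p-1)}{\sqrt{8\pi}\,(n_p-q-\nu-2p+1)}\le P\le\psi_\nu(\lambda).
\end{equation}
\end{theorem}

For a given design and pattern, a sample size at which the left side of \eqref{power} reaches the target is guaranteed to be large enough. With $\nu\approx n_p/2$ and $\lambda$ bounded, the power is within $O(1/n_p)$ of that of the z test with $\Sigma$ known.

\subsection{A valid and efficient test under MAR}
We first define efficiency. Suppose the subjects are independent and identically distributed, $\xv_i$ has finite fourth moments, and the subject-wise mechanism does not change with $n$. Suppose also that each $B_j=\E[1(i\in R_j)\zv_{ij}\zv_{ij}']$ is positive definite at the null parameter value considered. We call this the \emph{regular setting}. Put
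\[
\omega_j=b_j'B_j^{-1}b_j,\qquad \sigma_*^2=\sum_ja_j\omega_j.
\]
The information for $\thetav_j$ is $B_j/\sigma_j^2$, and $\partial\tau_p/\partial\thetav_j=l_{pj}b_j$. Hence $\sigma_*^2$ is the information bound for $\tau_p$. Along local alternatives $\thetav_j+\bm g_j/\sqrt n$, we have $\sqrt n\,\tau_p\to\delta=\sum_jl_{pj}b_j'\bm g_j$. A sequence of tests is \emph{efficient} if, for every null value and all $\bm g_1,\ldots,\bm g_p$, its power tends to $\psi_\infty(\delta/\sigma_*)$. This is the limiting power of the Wald test with a consistent variance estimate.

Let $n_0=\lceil n^{2/3}\rceil$, $\nu=\lceil n^{1/3}\rceil$ and $\epsilon_n=1/\log(n+2)$. For each ordering of the subjects, proceed as follows.
\begin{enumerate}
\item Compute $v_j^{\rm pil}$ by \eqref{weights} from the first $n_0$ subjects (the pilot), and set
\[
\rho_j=(1+n^{-1/4})\,n_0\,v_j^{\rm pil}/(n-n_0).
\]
\item Apply the basic test at level $\alpha(1-\epsilon_n)$ to the other $n-n_0$ subjects. Do not reject if the $\rho_j$'s are undefined.
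\end{enumerate}
The final test rejects $H_0$ if at least a fraction $1-\epsilon_n$ of the $n!$ orderings lead to rejection. This way of merging dependent tests is due to R\"uger \cite{ruger}; see also \cite{mmb}. The final test is not randomized and does not depend on the labeling of the subjects.

\begin{theorem}\label{thmmar}
(a) For every $n$, all covariate values, all parameter values satisfying $H_0$, and every subject-wise MAR mechanism, the final test rejects with probability at most $\alpha$. The mechanism may differ between subjects and need not be admissible.\\
(b) In every regular setting, the final test is efficient.
\end{theorem}

Replacing $\tilde\tau$ by $\tilde\tau-\tau_0$ and inverting the test gives a confidence set with the same finite-sample guarantee. The next result shows that the restriction to subject-wise mechanisms cannot be dropped. It rests on the inflation of the type I error by unblinded changes of the sample size \cite{ph}.

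\begin{theorem}\label{thmno}
Let $p=2$, $\xv_i=1$ and $c=1$. Suppose a sequence of tests is efficient both when there is no dropout and when each subject drops out independently with probability $1/2$. Then there are MAR mechanisms, one for each $n$, under which its type I error rate converges to a limit greater than $\alpha$. This holds even if $\Sigma$ is known.
\end{theorem}

\section{Discussion}
For monotone dropout, the variance of the REML estimator has an exactly unbiased estimator under MAR. Finite-sample control of the type I error is also compatible with full asymptotic power when the subjects are independent.

The procedures differ in practical value. The estimator \eqref{gamma} and the interval \eqref{ci} need only ordinary regressions. The exact test of Theorem \ref{thmexact} depends on a choice of bases, which should be fixed in the protocol. Theorem \ref{thmmar} is mainly an existence result. Its tuning constants are not optimized, its power converges slowly, and it may be very conservative in small trials. We have not studied the procedures by simulation.

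We do not claim that the KR test, or a Wald test based on \eqref{gamma}, has level $\alpha$ in finite samples. We do not know whether the last factor in \eqref{ci} can be omitted, or how small the loss of power in Theorem \ref{thmmar} can be made. The tests rely on normality, and intermittent missing values are not covered.

\appendix
\section{Appendix: technical details}

\begin{proof}{of Lemma \ref{lemid}}
By \eqref{seq}, $M_j=A_j'\thetav_j+W_j'\varepsilon_j=C'\underline\alphav_j+\sum_{t<j}\beta_{jt}M_t+W_j'\varepsilon_j$. Subtracting $C'\alphav_j=C'\underline\alphav_j+\sum_{t<j}\beta_{jt}C'\alphav_t$ gives
\begin{equation}\label{step}
M_j-C'\alphav_j=\sum_{t<j}\beta_{jt}(M_t-C'\alphav_t)+W_j'\varepsilon_j.
\end{equation}
The matrix of this triangular system is $L^{-1}$.
\end{proof}

\begin{proof}{of Theorem \ref{thmvar}}
We first check integrability. Under a MAR mechanism, the density of the observed data on a given pattern is the fixed-pattern density times a product of probabilities. There are finitely many patterns, so it suffices to consider one fixed admissible pattern.

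Let $\bar w_j=X_j(X_j'X_j)^{-1}c$ and $\Delta_j=(\hat\tau_t-\bar w_j'Y_t)_{t<j}$. Partitioned regression gives
\[
\hat\tau_j=\bar w_j'Y_j+\hat\betav_j'\Delta_j,\qquad v_j=u_j+\Delta_j'H_j\Delta_j,\qquad \|\hat\betav_j\|^2\le\|H_j\|\,\|Y_j\|^2.
\]
By induction, $\hat\tau_j^2$, $v_j$ and each term of \eqref{gamma} are bounded by a polynomial in the outcomes times $\prod_{t=2}^j(1+\|H_t\|)$. The matrix $H_t^{-1}$ is Wishart of dimension $t-1$ with $n_t-q$ d.f. Each diagonal entry of $H_t$ is therefore a multiple of an inverse $\chi^2_{\nu_t+1}$ variable. Since $\nu_t+1\ge2p$, $\|H_t\|$ has finite moments of all orders below $p$. The product has at most $p-1$ factors, so H\"older's inequality gives integrability.

(a) The vector $w_j$ is $\F_j$-measurable. By \eqref{mar}, the variables $w_j'\varepsilon_j$ are martingale differences with variances $\sigma_j^2\E v_j$. Apply Lemma \ref{lemid}.

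(b) Let $\Gamma_j=\var(\hat\tau_1,\ldots,\hat\tau_j)$. By \eqref{step}, the last column of $\Gamma_j$ consists of $\Gamma_{j-1}\betav_j$ and $\betav_j'\Gamma_{j-1}\betav_j+\sigma_j^2\E v_j$. The quantities $\hat\Gamma_{j-1}$, $H_j$ and $v_j$ are $\F_j$-measurable. Given $\F_j$, $\hat\sigma_j^2$ has mean $\sigma_j^2$, and $\hat\betav_j$ has mean $\betav_j$ and variance $\sigma_j^2H_j$. Hence
\[
\E(\hat\betav_j'\hat\Gamma_{j-1}\hat\betav_j\mid\F_j)=\betav_j'\hat\Gamma_{j-1}\betav_j+\sigma_j^2\mathrm{tr}(\hat\Gamma_{j-1}H_j).
\]
The trace terms cancel. The last column of $\E(\hat\Gamma_j\mid\F_j)$ thus consists of $\hat\Gamma_{j-1}\betav_j$ and $\betav_j'\hat\Gamma_{j-1}\betav_j+\sigma_j^2v_j$. Induction gives $\E\hat\Gamma_j=\Gamma_j$.

(c) Let $U$ be such a statistic. We show that $U=0$ almost everywhere on each admissible pattern, by induction on the number of visits $k$ with $R_k\ne R_{k-1}$. If there is none, $U$ is a function of the complete sufficient statistic of a multivariate normal regression, and so vanishes.

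Otherwise let $k$ be the last such visit. Replacing $R_k,\ldots,R_p$ by $R_{k-1}$ gives an admissible pattern on which $U$ vanishes by induction. Let $\mathcal A$ be any event determined by the outcomes observed before visit $k$. Follow the original pattern on $\mathcal A$ and the modified one off $\mathcal A$. This is an admissible MAR mechanism. Hence, under the original fixed pattern, $\E(U1_{\mathcal A})=0$ for all $\mathcal A$, that is, $\E(U\mid\F_k)=0$.

Given $\F_k$, the matrix $(Y_k,\ldots,Y_p)$ follows a multivariate normal regression on $Z_k$ with unrestricted coefficients and covariance. Moreover $U$ depends on this matrix only through the natural sufficient statistic. By Fubini's theorem, for almost every past, the conditional mean of $U$ exists and is zero at almost every value of the regression parameters. Uniqueness of Laplace transforms gives $U=0$ almost everywhere.
\end{proof}

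\begin{proof}{of Lemma \ref{lemfix}}
(a) Since $Y_t-e_t$ lies in the column space of $Z_t$, induction shows that the column space of $Z_j$ is spanned by $X_j$ and the restrictions of $e_1,\ldots,e_{j-1}$ to $R_j$. For $t<j$, the vector $w_j-w_t$ is orthogonal to $Z_t$ and to $Y_t$. Hence $e_t'w_j=e_t'w_t=0$. So $w_j$ is the unique element of that space with $X_j'w_j=c$ and $e_t'w_j=0$ for all $t<j$. Thus $P_j$ and $w_j$ are functions of $e_1/\sigma_1,\ldots,e_{j-1}/\sigma_{j-1}$ that do not involve the parameters.

Given $\F_j$, the vectors $e_j=(I-P_j)\varepsilon_j$ and $P_j\varepsilon_j$ are independent, with distributions $N(0,\sigma_j^2(I-P_j))$ and $N(0,\sigma_j^2P_j)$. These depend on the past only through $e_1,\ldots,e_{j-1}$. The joint distribution therefore factors into a parameter-free distribution for the $e_j/\sigma_j$'s and the stated conditional distribution of the $P_j\varepsilon_j$'s. Finally, $\hat\tau_p-\tau_p=\sum_jl_{pj}w_j'P_j\varepsilon_j$.

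(b) Fix $j$ and let $N=n_j-q$. For $0\le t<j$, let $w^{(t)}$ be the shortest vector supported on $R_j$ with $X_j'w=c$ and $Y_r'w=\hat\tau_r$ for $r\le t$. Put $x_t=\|w^{(t)}\|^2$, so that $x_0=u_j$ and $x_{j-1}=v_j$.

For $t\ge1$, let $Q$ restrict a vector to $R_j$ and then project it orthogonally to the restricted columns of $Z_t$. Its rank is $N-t+1$. Let $f=w_t-w^{(t-1)}$. Then $Z_t'f=0$, and adding the $t$th constraint gives
\[
x_t=x_{t-1}+\frac{(\hat\tau_t-Y_t'w^{(t-1)})^2}{\|QY_t\|^2}=x_{t-1}+\frac{(f'\varepsilon_t)^2}{\|Q\varepsilon_t\|^2}.
\]
Both $f$ and $Q$ are $\F_t$-measurable. The vector $w_t$ is the projection of $w^{(t-1)}$ onto the column space of $Z_t$, so $\|f\|^2=x_{t-1}-v_t$. On $R_j$, both $w_t$ and $w^{(t-1)}$ are combinations of the columns of $Z_t$, so $Qf=0$. The numerator and denominator are thus independent given $\F_t$, and the ratio has conditional mean $(x_{t-1}-v_t)/(N-t-1)$. Therefore
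\[
(N-t-1)\E x_t=(N-t)\E x_{t-1}-\E v_t.
\]
Summing over $1\le t<j$ gives $(N-j)\E v_j=(N-1)u_j-\sum_{t<j}\E v_t$, which is \eqref{rec}.
\end{proof}

\begin{proof}{of Theorem \ref{thmci}}
Let $T=\hat\tau_p-\tau_p$, $V=\sum_ja_jv_j$, $\kappa_j=\sum_{k\ge j}a_k$ and $D_j=u_j-u_{j-1}\ge0$. Then
\[
V_0=\sum_{j\le J}D_j\kappa_j\le V\le(1+h)V_0.
\]
Let $Q_j$ restrict a vector to $R_p$ and then project it orthogonally to the restricted columns of $Z_j$. It is $\R$-measurable. For $j\le J$, put $r_j=Q_jY_p=\sum_{k\ge j}l_{pk}Q_j\varepsilon_k$. Normal regression theory gives $\|r_j\|^2=\mathrm{RSS}_j\sim\kappa_j\chi^2_{\nu+J-j}$.

\emph{Step 1: removing the dependence on $T$.} Write $\varepsilon_k=e_k+P_k\varepsilon_k$. By Lemma \ref{lemfix}(a), $(T,r_1,\ldots,r_J)$ is normal given $\R$, with $T\sim N(0,V)$. Thus $r_j=r_j^\circ+Tf_j$, where
\[
f_j=V^{-1}\sum_{k\ge j}a_kQ_jw_k,
\]
and $(r_1^\circ,\ldots,r_J^\circ)$ is independent of $T$ given $\R$. For $k\ge J$ we have $w_k=w_J$, since by induction $w_J$ satisfies the constraints that define $w_k$. Hence $f_J=0$. Also $Q_j\bar w_k=0$, so $\|Q_jw_k\|^2\le\|w_k-\bar w_k\|^2=v_k-u_k$. The Cauchy-Schwarz inequality gives
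\begin{equation}\label{fb}
\|f_j\|^2\le\frac{\kappa_j(V-V_0)}{V^2}\le\frac{\kappa_j}{V}\,\frac{h}{1+h}.
\end{equation}
Define the seminorm $\|r\|_*^2=(1+h)\nu^{-1}\sum_{j\le J}D_j\|r_j\|^2$. Then $\|r\|_*^2=(1+h)\hat V_0$, and $\|f\|_*^2\le h/\nu$ by \eqref{fb}. If \eqref{ci} misses $\tau_p$, then
\[
|T|\big(1-t\sqrt{h/\nu}\big)>t\|r\|_*\ge t\|r^\circ\|_*-t|T|\sqrt{h/\nu}.
\]
Hence $|T|>t\|r^\circ\|_*$.

\emph{Step 2: convexity.} The function $K(x)=\Pr(\chi_1^2>x)$ is decreasing and convex. The weights $\lambda_j=D_j\kappa_j/V_0$ are nonrandom and sum to one. Since $V\le(1+h)V_0$, the probability of missing $\tau_p$ is at most
\begin{equation}\label{jensen}
\E K\Big(\frac{t^2\|r^\circ\|_*^2}{V}\Big)\le\E K\Big(\sum_{j\le J}\lambda_j\frac{t^2\|r_j^\circ\|^2}{\nu\kappa_j}\Big)\le\sum_{j\le J}\lambda_j\,\E K\Big(\frac{t^2\|r_j^\circ\|^2}{\nu\kappa_j}\Big).
\end{equation}

\emph{Step 3: comparison with $\chi^2_\nu$.} We claim that for all $x>0$,
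\begin{equation}\label{lap}
\E\exp\{-x\|r_j^\circ\|^2/(2\kappa_j)\}\le(1+x)^{-\nu/2}.
\end{equation}
For $j=J$ this is an equality, since $r_J^\circ=r_J$. For $j<J$, use the symmetry of $T$, the bound $\cosh\ge1$, and \eqref{fb} to get
\[
\E\big[e^{-x\|r_j\|^2/(2\kappa_j)}\mid\R,r_j^\circ\big]\ge\frac{e^{-x\|r_j^\circ\|^2/(2\kappa_j)}}{(1+xV\|f_j\|^2/\kappa_j)^{1/2}}\ge\frac{e^{-x\|r_j^\circ\|^2/(2\kappa_j)}}{(1+x)^{1/2}}.
\]
The left side has mean $(1+x)^{-(\nu+J-j)/2}\le(1+x)^{-(\nu+1)/2}$, which proves \eqref{lap}.

Craig's formula \cite{craig} states that $K(x)=\frac2\pi\int_0^{\pi/2}\exp\{-x/(2\sin^2\vartheta)\}\,d\vartheta$. With \eqref{lap}, it shows that each expectation in the last sum of \eqref{jensen} is at most $\E K(t^2\chi_\nu^2/\nu)=\alpha$.
\end{proof}

\begin{proof}{of Lemma \ref{lemframe}}
The event $\mathcal E_j$ that steps $1,\ldots,j$ succeed belongs to $\F_j$. On it, $W_j$ is $\F_j$-measurable, $Z_j'W_j=A_j$ and $W_j'W_j=\rho_jI_d$. Let $\xi_j=W_j'\varepsilon_j/(\sigma_j\sqrt{\rho_j})$ on $\mathcal E_j$. Off $\mathcal E_j$, let $\xi_j$ be a new independent $N(0,I_d)$ vector. By \eqref{mar}, $\xi_j$ is $N(0,I_d)$ given $\F_j$ and $\xi_1,\ldots,\xi_{j-1}$. So the $\xi_j$'s are independent standard normal vectors. Put
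\[
M^*=C'\alphav_p+\sum_jl_{pj}\sigma_j\sqrt{\rho_j}\,\xi_j.
\]
By Lemma \ref{lemid}, $M^*=M_p$ on $\mathcal E_p$.
\end{proof}

\begin{proof}{of Theorem \ref{thmexact}}
The rotated rows are independent and follow \eqref{model}. The remaining data have $n_j-k$ rows at visit $j$ and the same matrices $X_j'X_j$. They therefore have the same $u_j$'s, and $n_p-k>q+p$.

Condition on the remaining data and consider the $k$ rows set aside. Almost surely every step succeeds. Indeed, the residual dimension at step $j$ is $k-j+1\ge\nu$, and $G_1=0$. For $j\ge2$ we have $A_j=Z_j'W_{j-1}$. Hence $G_j=W_{j-1}'P_jW_{j-1}$, whose eigenvalues are at most $v_{j-1}^\circ\le v_j^\circ$.

By Lemma \ref{lemframe}, $M_p\sim N(0,V^\circ I_\nu)$ given the remaining data, where $V^\circ=\sum_ja_jv_j^\circ$. By Lemma \ref{lemfix}(a), given the residual vectors of the remaining data, $V^\circ$ is fixed and $\hat\tau_p^\circ\sim N(\tau_p,V^\circ)$. Under this conditioning, $T^\circ$ is noncentral t with noncentrality $\tau_p/\sqrt{V^\circ}$. This proves the first two claims.

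Let $\Phi$ be the standard normal distribution function. We have $\psi_\nu(\lambda)=\E[\Phi(\lambda-S)+\Phi(-\lambda-S)]$ with $S=t_{\nu,1-\alpha/2}\sqrt{\chi^2_\nu/\nu}$. Hence $0\le\psi_\nu'\le(2\pi)^{-1/2}$ on $[0,\infty)$. Since $V^\circ\ge V_0$,
\[
0\le\lambda-|\tau_p|/\sqrt{V^\circ}\le\tfrac12\lambda\,(V^\circ/V_0-1).
\]
By \eqref{rec}, $\E V^\circ/V_0-1\le(p-1)/(n_p-k-q-p)$. This gives \eqref{power}.
\end{proof}

\begin{proof}{of Theorem \ref{thmmar}}
(a) Fix an ordering and condition on the pilot data. The $\rho_j$'s become constants. By independence, the other subjects still follow \eqref{model} with a MAR mechanism. By Lemma \ref{lemframe}, the ordering leads to rejection with probability at most $\alpha(1-\epsilon_n)$. The fraction of rejecting orderings thus has mean at most $\alpha(1-\epsilon_n)$, and Markov's inequality gives (a).

(b) Fix a null parameter value, and first consider one ordering. Call an event \emph{likely} if its complement has probability $O(n^{-\kappa})$ for some $\kappa>0$. Let $m=n-n_0$. Below, $Z_j$, $A_j$, $G_j$ and $W_j$ refer to the $m$ subjects outside the pilot, and the pilot data are included in every $\F_j$.

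\emph{Step 1: success is likely.} Consider the averages of
\[
1(i\in R_j)\zv_{ij}\zv_{ij}',\qquad 1(i\in R_j)\zv_{ij}\varepsilon_{ij},\qquad 1(i\in R_j),
\]
taken over the pilot and over the other subjects. Their means are $B_j$, $0$ and a positive number. By Chebyshev's inequality, it is likely that all these averages are within $n^{-0.3}$ of their means. On this event $\nu_j\ge d$ for large $n$, and the pilot estimates of $\thetav_j$ and $b_j$ have errors $O(n^{-0.3})$. Hence
\[
m\rho_j=\omega_j(1+n^{-1/4})+O(n^{-0.3}),\qquad\omega_j>0.
\]
Given such a pilot, the vectors $\sum_{t\le j}l_{jt}\sigma_t\sqrt{\rho_t}\,\xi_t$, with $\xi_t$ as in the proof of Lemma \ref{lemframe}, have expected squared norm $O(d/m)=O(n^{-2/3})$. It is therefore likely that their norms are at most $n^{-0.3}$.

If the steps before $j$ have succeeded, Lemma \ref{lemid} now gives $A_j=(b_j,0,\ldots,0)+O(n^{-0.3})$ in the Frobenius norm. The largest eigenvalue of $mG_j$ is then $\omega_j+O(n^{-0.3})$, which is less than $m\rho_j$ for large $n$. By induction, it is likely that all steps succeed.

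\emph{Step 2: comparison with the efficient score.} Using all $n$ subjects, define
\[
S_n=n^{-1/2}\sum_jl_{pj}\sum_{i\in R_j}b_j'B_j^{-1}\zv_{ij}\varepsilon_{ij}.
\]
The contribution of the pilot to $S_n$ has mean zero and variance $O(n^{-1/3})$. By Lemma \ref{lemid}, $\sqrt n\,\tilde\tau$ differs from the rest of $S_n$ by $\sum_jl_{pj}f_j'\varepsilon_j$, where
\[
f_j=\sqrt n\,W_{j1}-n^{-1/2}Z_jB_j^{-1}b_j.
\]
Here $W_{j1}$ is the first column of $W_j$. Let $A_{j1}$ be the first column of $A_j$. On the likely event of Step 1,
\[
\|f_j\|^2=n\rho_j-2A_{j1}'B_j^{-1}b_j+b_j'B_j^{-1}(Z_j'Z_j/n)B_j^{-1}b_j=O(n^{-1/4}),
\]
since the three terms are $\omega_j$, $-2\omega_j$ and $\omega_j$ up to that order. The event that $\mathcal E_j$ holds and $\|f_j\|^2\le n^{-1/5}$ is therefore likely, and it belongs to $\F_j$. On this event, $f_j'\varepsilon_j$ has conditional mean zero and variance at most $\sigma_j^2n^{-1/5}$. Also, when all steps succeed, $ns^2$ equals $nV_\rho$ times a $\chi^2_\nu/\nu$ variable, and it is likely that $nV_\rho=\sigma_*^2+O(n^{-1/4})$.

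Fix $\eta>0$. Call an ordering \emph{good} if all steps succeed, $|\sqrt n\,\tilde\tau-S_n|\le\eta$ and $|\sqrt n\,s-\sigma_*|\le\eta$. By Chebyshev's inequality, it is likely that the given ordering is good.

\emph{Step 3: merging the orderings.} The subjects are exchangeable and $S_n$ is symmetric in them. Hence the fraction of orderings that are not good has mean $O(n^{-\kappa})=o(\epsilon_n)$. With probability tending to one, this fraction is less than $\epsilon_n$.

The critical value of the basic test tends to $z=z_{1-\alpha/2}$. So all good orderings reach the same decision as the rule $|S_n|>z\sigma_*$, unless $|S_n|$ is within $O(\eta)+o(1)$ of $z\sigma_*$. Now $S_n\to N(0,\sigma_*^2)$ in distribution, and $\eta$ is arbitrary. Hence the final test agrees with this rule with probability tending to one.

The mechanism cancels from the log likelihood ratio of a local alternative, which equals
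\[
\sum_j\sigma_j^{-2}\sum_{i\in R_j}\Big\{\frac{\bm g_j'\zv_{ij}\varepsilon_{ij}}{\sqrt n}-\frac{(\bm g_j'\zv_{ij})^2}{2n}\Big\}.
\]
It is asymptotically normal jointly with $S_n$, its limiting mean is minus half its limiting variance, and the limiting covariance is $\delta$. By Le Cam's first and third lemmas \cite[Chapter 6]{vdv}, the alternatives are contiguous and $S_n\to N(\delta,\sigma_*^2)$ under them. The power therefore tends to $\psi_\infty(\delta/\sigma_*)$.
\end{proof}

\begin{proof}{of Theorem \ref{thmno}}
Denote the tests by $\phi_n$, and let $z=z_{1-\alpha/2}$. Take the null value $\alphav_1=\alphav_2=0$ and $\beta_{21}=\sigma_1=\sigma_2=1$. For $k=1,2$, let mechanism $k$ retain each subject independently with probability $1/k$. Then $\sigma_*^2=1+k$. Put
\[
\xi_1=n^{-1/2}\sum_{i=1}^ny_{i1},\qquad \xi_2=(k/n)^{1/2}\sum_{i\in R_2}(y_{i2}-y_{i1}),\qquad T_k=\frac{\xi_1+\sqrt k\,\xi_2}{\sqrt{1+k}}.
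\]
Under the null, $\xi_1$ and $\xi_2$ are independent and asymptotically standard normal.

Consider the two alternatives $(\alphav_1,\underline\alphav_2)=\pm(1,k)/\sqrt n$ with the same $\Sigma$. For these, $|\delta|/\sigma_*=\sqrt{1+k}$. Their average likelihood ratio is
\[
\Lambda_n=\exp\{-(1+k^2n_2/n)/2\}\cosh(\sqrt{1+k}\,T_k),
\]
and $n_2/n\to1/k$ in probability. Let $\ell=e^{-(1+k)/2}\cosh(\sqrt{1+k}\,z)$ and $\phi_n^*=1(\Lambda_n>\ell)$. With probability tending to one, $\phi_n^*=1(|T_k|>z)$. So $\phi_n^*$ has limiting size $\alpha$ and limiting power $\psi_\infty(\sqrt{1+k})$. By efficiency, so does $\phi_n$. Under the null, therefore,
\[
\E\{|\phi_n^*-\phi_n|\,|\Lambda_n-\ell|\}=\E\{(\phi_n^*-\phi_n)(\Lambda_n-\ell)\}\to0.
\]
The limiting distribution of $\Lambda_n$ is continuous. Hence $\E|\phi_n-1(|T_k|>z)|\to0$ under mechanism $k$.

Let $\pi_k(x)=\Pr(|x+\sqrt k\,N|>z\sqrt{1+k})$, where $N\sim N(0,1)$. Now use mechanism 2 if $\pi_2(\xi_1)>\pi_1(\xi_1)$, and mechanism 1 otherwise. This is a MAR mechanism, and the rejection probability under it tends to $\E\max\{\pi_1(N),\pi_2(N)\}$. The functions $\pi_k$ are continuous, $\E\pi_k(N)=\alpha$, and $\pi_1(0)\ne\pi_2(0)$. The limit is therefore greater than $\alpha$.
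\end{proof}

\end{document}
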